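\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{A converse to the Evans--Krylov theorem for sums of fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
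We determine the weakest concavity assumption that yields $C^{2,\alpha}$ regularity of $C^{1,1}$ solutions and is stable under sums. If a uniformly elliptic $C^1$ operator is the sum of a convex and a concave operator, both possibly degenerate elliptic, then the Evans--Krylov estimate holds. Conversely, let $F$ be any smooth uniformly elliptic operator with no such decomposition. Then the sum of finitely many copies of $F$, one convex operator and one concave operator, acting on separate variables, has a $C^{1,1}$ solution which is not $C^2$. The same alternative governs the Liouville property for entire solutions with bounded Hessian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the step from $C^{1,1}$ to $C^{2,\alpha}$ regularity for the equation
\begin{equation}\label{eq}
F(D^2u)=0\text{ in }B_1.
\end{equation}
Here $F$ is defined on the space $\Sy_n$ of symmetric $n\times n$ matrices and is uniformly elliptic: for some $0<\lambda\leq\Lambda$,
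\[
\lambda\Tr P\leq F(M+P)-F(M)\leq\Lambda\Tr P\quad\text{for all }P\geq0.
\]
We say that $F$ has the \emph{Evans--Krylov property} if every $C^{1,1}$ solution of \eqref{eq} is locally $C^{2,\alpha}$ for some $\alpha>0$.

Convex and concave operators have this property \cite{Evans,Krylov82,CC}, and so do all operators when $n=2$ \cite{Nirenberg}. It fails in general. The first counterexample is due to N. Nadirashvili and S. Vl\u{a}du\c{t} \cite{NV}. The dimension was lowered to five in \cite{NTV} and recently to four by S. Kim \cite{Kim}; see \cite{Chu} for further algebraic examples. In these works an explicit function is found first, and an operator is then fitted to its Hessians. For partial regularity without convexity we refer to \cite{ASS,ST,GH}.

X. Cabr\'e and L. Caffarelli \cite{CCjmpa} asked which hypotheses weaker than convexity still force solutions to be classical. Several sufficient conditions are known \cite{CY,Yuan,CCjmpa,SW}. A. Goffi \cite{Goffi}, whose paper is our starting point, studies quasiconcavity, concavity at infinity and Cordes-type conditions. The result closest to ours is that of T. Collins \cite{Collins}; see \cite{Pingali} for a variant. Collins proved an a priori estimate for smooth solutions when $F=F_\cup+F_\cap$, where both terms are $C^2$, $F_\cup$ is convex and uniformly elliptic, and $F_\cap$ is degenerate elliptic and concave, possibly after a reparametrization. Borrowing his terminology, we call $F$ \emph{twisted} if
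\[
F=F_\cup+F_\cap\text{ on }\Sy_n,\quad F_\cup\text{ convex},\quad F_\cap\text{ concave},\quad\text{both degenerate elliptic}.
\]
No smoothness of the two terms is required.

As far as we know, none of these structural conditions has been shown to be necessary in any sense. We prove that being twisted is necessary and sufficient, once the regularity is required to survive direct sums. This is a basic feature of convexity and of concavity, and it corresponds to running independent control problems or games side by side.

\begin{thm}\label{main}
Let $n\geq1$ and let $F\in C^\infty(\Sy_n)$ be uniformly elliptic. Consider all the equations
\begin{equation}\label{sum}
\sum_{j=1}^JF(D^2_{x_j}u)+G_\cup(D^2_yu)+G_\cap(D^2_zu)=0,\qquad x_j\in\R^n,\quad y,z\in\R^\nu,
\end{equation}
where $J,\nu\geq1$ and $G_\cup,G_\cap$ are smooth and uniformly elliptic, with $G_\cup$ convex and $G_\cap$ concave. The following are equivalent:
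\begin{itemize}
\item[(a)] $F$ is twisted;
\item[(b)] every equation \eqref{sum} has the Evans--Krylov property;
\item[(c)] for every equation \eqref{sum}, the entire solutions with bounded Hessian are quadratic polynomials.
\end{itemize}
If they fail, some equation \eqref{sum} has a nonquadratic $C^{1,1}$ solution which is homogeneous of degree two.
\end{thm}

This answers the question of Cabr\'e and Caffarelli, for the step from $C^{1,1}$ to $C^{2,\alpha}$, among hypotheses that are stable under direct sums.

\begin{cor}\label{largest}
Consider the classes of smooth uniformly elliptic operators, in all dimensions, that contain the convex and the concave ones, are closed under direct sums, and consist of operators with the Evans--Krylov property. There is a largest such class, and it is the class of twisted operators.
\end{cor}

The condition can be explicit. The operators $f(\Delta u)$ and $\sum_if(\lambda_i(D^2u))$ are twisted exactly when
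\begin{equation}\label{scalar}
\int_{-\infty}^t(f'')^+\,ds\leq f'(t)\quad\text{for all }t\in\R.
\end{equation}
For the regularized special Lagrangian operator $\delta\Delta u+\sum_i\arctan\lambda_i(D^2u)$, this means $\delta\geq1$.

Sufficiency is proved in Section \ref{sec:suff}. It starts from Collins' observation that $F_\cup(D^2u)$ is a subsolution. An equivalence must also cover the case in which both terms degenerate, as they do for $\delta=1$ above. The classical Evans--Krylov theorem is then unavailable for either term, and we use instead a commutation inequality between their parabolic flows.

Necessity is the main part of the paper. Since $F$ is prescribed, we do not look for an explicit solution. In Section \ref{sec:obs} we show that an operator which is not twisted admits a periodic map violating an integral inequality. In Section \ref{sec:model} this map is turned into a torus of quadratic forms, whose envelope solves a first-order equation. In Section \ref{sec:sing} we regard that equation as the limit, as $N\to\infty$, of elliptic equations for $O(N)$-invariant functions of an $N\times k$ matrix. The violated inequality is what allows convex and concave terms to cancel the error of order $1/N$.

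\par\bigskip
\paragraph{\textit{Notation}}
We write $A\cdot B=\Tr(AB)$ and $|A|^2=A\cdot A$ for symmetric matrices. The gradient and Hessian of a function of a matrix are $F'$ and $F''[\cdot,\cdot]$. Degenerate elliptic means nondecreasing. For maps on a torus, Greek subscripts denote partial derivatives. Tori and spheres carry their normalized measures. We set $t^\pm=\max\{\pm t,0\}$. The Pucci operators are $\mathcal M^\pm$. The class $\underline\Sy$ consists of the viscosity solutions of $\mathcal M^+(D^2w)\geq0$, and $\Sy=\underline\Sy\cap(-\underline\Sy)$.

\section{Preliminary definitions and tools}
\subsection{Twisted operators}
If $F=F_\cup+F_\cap$ is twisted and uniformly elliptic, the increments of each term along $P\geq0$ lie in $[0,\Lambda\Tr P]$. Hence both terms are Lipschitz. Direct sums of twisted operators are twisted.

\begin{ex}\label{ex}
Let $f\in C^\infty(\R)$ with $\lambda\leq f'\leq\Lambda$. If $f$ is twisted, then $f_\cup''\geq(f'')^+$ as measures and $0\leq f_\cup'\leq f'$, which gives \eqref{scalar}. Conversely, under \eqref{scalar} one can take its left-hand side as $f_\cup'$. A decomposition of $f$ gives one of $f(\Tr M)$ and of $\Tr f(M)$. The converse follows by restriction to multiples of $I$.

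The function $t+\beta\sin t$ violates \eqref{scalar} for every $\beta\in(0,1)$. It still does if the sine is cut off outside a long interval. The resulting operator on $\Sy_1$ is quasiconcave, quasiconvex, linear near infinity, and has ellipticity ratio as close to $1$ as we wish. By Theorem \ref{main}, these properties together do not give regularity for \eqref{sum}.
\end{ex}

\begin{lemma}\label{ext}
Let $g$ be smooth near a compact convex set $\mathcal K\subset\Sy_\nu$, with $g''>0$ and $aI<g'<bI$ on $\mathcal K$. Then $g$ agrees near $\mathcal K$ with a smooth convex function on $\Sy_\nu$ whose gradient lies between $aI$ and $bI$. Invariance under a compact group of orthogonal conjugations can be preserved.
\end{lemma}
\begin{proof}
Let $g_1$ be the supremum of the tangent planes of $g$ over a small convex neighborhood $\mathcal K'$ of $\mathcal K$, and let $g_\delta$ be its mollification. Take $\chi g+(1-\chi)g_\delta$, where $\chi=1$ near $\mathcal K$ and $\chi$ is supported in the interior of $\mathcal K'$. This works for small $\delta$, because $g_\delta\to g$ in $C^2$ near the support of $\chi$. Finally, average over the group.
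\end{proof}

\subsection{Viscosity solutions}
For $C^{1,1}$ functions, equations and inequalities hold in the viscosity sense if and only if they hold almost everywhere. We use the following standard facts on uniformly elliptic equations.
\begin{itemize}
\item[(V1)] A subsolution minus a supersolution of $F=0$ belongs to $\underline\Sy$. If $F$ is convex, convex combinations of supersolutions are supersolutions \cite[Theorems 5.3 and 5.8]{CC}.
\item[(V2)] The weak Harnack inequality and the local maximum principle hold \cite[Theorem 4.8]{CC}. By the former, if $\psi\in\underline\Sy$ is bounded on $\R^n$, then $\psi(R\,\cdot)\to\sup\psi$ locally in measure as $R\to\infty$.
\item[(V3)] Let $w\in\Sy$ in $B_2$. Let $\Theta(x)$ be the least constant such that $|w-\ell|\leq\Theta(x)|\cdot-x|^2$ in $B_1$ for some affine $\ell$. Then $|\{\Theta>t\|w\|_\infty\}\cap B_{1/2}|\leq Ct^{-\delta}$, with universal $C,\delta>0$ \cite[Proposition 7.4]{CC}, \cite{ASS}.
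\item[(V4)] Let $F(0)=0$, let $F'$ be uniformly continuous and let $\alpha\in(0,1)$. There are $\delta,C>0$, depending only on $n,\lambda,\Lambda,\alpha$ and the modulus of $F'$, with the following property. If $F(D^2u)=f$ in $B_1$ and $\|u\|_\infty+\|f\|_{C^\alpha}\leq\delta$, then $\|u\|_{C^{2,\alpha}(B_{1/2})}\leq C$ \cite{Savin,ASS,dPT}.
\end{itemize}

\section{From $C^{1,1}$ to $C^{2,\alpha}$ estimates for twisted equations}\label{sec:suff}
\begin{thm}\label{suff}
Let $F\in C^1(\Sy_n)$ be uniformly elliptic and twisted, and let $\alpha\in(0,1)$. If $u\in C^{1,1}(B_1)$ solves $F(D^2u)=f\in C^\alpha(B_1)$, then
\[
\|D^2u\|_{C^\alpha(B_{1/2})}\leq C\big(F,\alpha,\|D^2u\|_{L^\infty(B_1)},\|f\|_{C^\alpha(B_1)}\big).
\]
\end{thm}

Let $T_t^\cup$, $T_t^\cap$, $T_t$ be the viscosity solution operators of $\partial_tw=G(D^2w)$ on $\R^n$, for $G=F_\cup,F_\cap,F$ respectively. They act on continuous functions of at most quadratic growth, a class in which comparison holds. They are continuous under locally uniform convergence with a common quadratic bound. They commute with translations and with the addition of affine functions. A function $\phi$ satisfies $G(D^2\phi)\geq0$ if and only if its evolution stays above $\phi$.

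\begin{lemma}\label{comm}
The map $\phi\mapsto T_t^\cup\phi$ is convex. It preserves the subsolutions of $F_\cap=0$ and those of $F=0$.
\end{lemma}
\begin{proof}
Write $F_\cup(M)=\sup(A\cdot M+a)$ and $F_\cap(M)=\inf(B\cdot M+b)$ over the supporting affine functions, so that $0\leq A,B\leq\Lambda I$. For $h>0$ let $P_A$ be convolution with the centered Gaussian measure of covariance $2hA$. Put
\[
\mathsf U\phi=\sup(P_A\phi+ha),\qquad\mathsf L\phi=\inf(P_B\phi+hb).
\]
Convolutions commute and preserve order. Hence $P_A\mathsf L\phi+ha\leq P_B\mathsf U\phi+hb$, that is, $\mathsf{UL}\leq\mathsf{LU}$. Therefore
\[
\mathsf U^i\mathsf L^j\leq\mathsf L^j\mathsf U^i,\qquad\mathsf U^i(\mathsf{UL})^j\leq(\mathsf{UL})^j\mathsf U^i.
\]
The schemes $\mathsf U$, $\mathsf L$, $\mathsf{UL}$ are monotone, are consistent with the three flows, and are exact on quadratic polynomials. By \cite{BS} their iterates converge to these flows as $h\to0$, also for converging initial data. Thus $T^\cup_t$ is convex, $T_t^\cup T_s^\cap\leq T_s^\cap T_t^\cup$, and $T_t^\cup T_s\leq T_sT_t^\cup$. The claim follows.
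\end{proof}

Fix $K$. Let $\mathcal X$ be the set of entire solutions of $F(D^2u)=0$ with $|D^2u|\leq K$, $u(0)=0$ and $Du(0)=0$. It is compact for locally uniform convergence. Write $u_R(x)=R^{-2}u(Rx)$.

\begin{prop}\label{quad}
Every nonempty closed set $\mathcal X_0\subset\mathcal X$ which is invariant under all the maps $u\mapsto u_R$ contains a quadratic polynomial.
\end{prop}
\begin{proof}
Let $u\in\mathcal X$ and suppose $u_{R_j}\to u_\infty$ with $R_j\to\infty$. Apply (V3) to $u_{R_j}-u_\infty\in\Sy$. Along a subsequence we get, for a.e. $x$ and locally uniformly in $y$,
\begin{equation}\label{down}
u(R_jx+y)-u(R_jx)-Du(R_jx)\cdot y\to\tfrac12D^2u_\infty(x)y\cdot y.
\end{equation}

\emph{Step 1.} Take $u\in\mathcal X_0$. By Lemma \ref{comm} and (V1), the bounded function $\psi=T_1^\cup u-u$ belongs to $\underline\Sy$. By \eqref{down}, $\psi(R_jx)\to F_\cup(D^2u_\infty(x))$ a.e. By (V2) this limit is constant. After moving a constant from $F_\cup$ to $F_\cap$, we conclude that
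\[
\mathcal X_1=\{u\in\mathcal X_0:F_\cup(D^2u)=F_\cap(D^2u)=0\}
\]
is nonempty. It is closed and invariant.

\emph{Step 2.} The function $m(u)=\operatorname{ess\,inf}\Delta u$ is upper semicontinuous. Let $u$ now be a maximizer of $m$ on $\mathcal X_1$, and let $u_\infty\in\mathcal X_1$ be as in \eqref{down}. Denote by $\mathcal K$ the essential range of $D^2u_\infty$.

For $|e|=1$ put $u^e=\frac12(u(\cdot+e)+u(\cdot-e))$. Then $F_\cup(D^2u^e)\leq0\leq F_\cap(D^2u^e)$. So $T_t^\cup u^e$ decreases in $t$, and it stays above $u-K$. These functions are uniformly semiconvex, because $T_t^\cup$ is convex and commutes with translations. They therefore converge locally uniformly, as $t\to\infty$, to a function $u+\psi_e$ with $-K\leq\psi_e\leq u^e-u$.

The limit solves $F_\cup=0$, and it satisfies $F_\cap\geq0$ by Lemma \ref{comm}. Hence $\psi_e\in\underline\Sy$. From (V2) and \eqref{down} we obtain
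\[
\psi_e(0)\leq\sup\psi_e\leq\tfrac12\min_{M\in\mathcal K}Me\cdot e.
\]
On the other hand $\int u^e\,de\geq u+m(u)/2n$. Convexity of $T_t^\cup$ and $T_t^\cup u=u$ give $\int\psi_e(0)\,de\geq m(u)/2n$. If $M_0\in\mathcal K$ has minimal trace, it follows that
\[
\frac{m(u)}n\leq\int\min_{M\in\mathcal K}Me\cdot e\,de\leq\int M_0e\cdot e\,de=\frac{m(u_\infty)}n\leq\frac{m(u)}n.
\]
Equality forces $M\geq M_0$ for all $M\in\mathcal K$. Since $F=0$ on $\mathcal K$, uniform ellipticity gives $\mathcal K=\{M_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Fix the bounds on $D^2u$ and $f$, and small $\delta,r_1>0$. We claim that there is $r_0>0$ with the following property. For all such $u,f$ and all $x_0\in\overline B_{1/2}$, there are $r\in[r_0,r_1]$ and a quadratic polynomial $q$ with
\[
F(D^2q)=f(x_0),\qquad|u-q|\leq\delta r^2\text{ in }B_r(x_0).
\]
Otherwise, take counterexamples $(u_j,f_j,x_j)$ for $r_0=j^{-2}$. Subtract the tangent planes at $x_j$ and blow up at scale $1/j$. A subsequence converges to an entire solution of $F=\lim f_j(x_j)$ with bounded Hessian. All its rescalings are at distance at least $\delta$ in $C(\overline B_1)$ from the quadratic solutions. Their closure contradicts Proposition \ref{quad}.

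Now apply (V4) to $r^{-2}(u-q)(x_0+r\,\cdot)$. For this we may assume that $F'$ is uniformly continuous, by gluing $F$ to a mollification of itself outside a large ball.
\end{proof}

\begin{cor}\label{liou}
Let $F$ be as in Theorem \ref{suff}. Entire solutions of $F(D^2u)=0$ with bounded Hessian are quadratic. Solutions of $F(D^2u)-\partial_tu=0$ with bounded $D^2u$ are locally $C^{2+\beta,1+\beta/2}$ for some $\beta>0$.
\end{cor}
\begin{proof}
For the first statement, apply the theorem to $u_R$ and let $R\to\infty$. For the second we follow \cite{Andrews,Goffi}. The functions $\partial_tu$ and $Du$ are H\"older continuous \cite{Wang}, so Theorem \ref{suff} applies on each time slice. Interpolation with the time regularity of $Du$ gives the time regularity of $D^2u$.
\end{proof}

\section{Operators that are not twisted: a periodic obstruction}\label{sec:obs}
For symmetric matrices $M$ and $A\geq0$ put
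\[
[M]_A=\max_{0\leq B\leq A}(-B\cdot M)=\Tr\big(A^{1/2}MA^{1/2}\big)^-.
\]
This quantity is continuous in $(A,M)$, and it is additive over the blocks of block diagonal matrices.

\begin{prop}\label{obs}
Let $F\in C^\infty(\Sy_n)$ be uniformly elliptic and not twisted. There are a finite index set $\I=\{0\}\sqcup\I_+\sqcup\I_-$, constants $c_\alpha>0$ for $\alpha\neq0$, and a smooth map $Z:(\R/2\pi\mathbb Z)^\I\to\Sy_n$ such that
\begin{equation}\label{gain}
\int\Big(\sum_{\alpha\in\I_+}c_\alpha F''(Z)[Z_\alpha,Z_\alpha]-[\Lc Z]_{F'(Z)}\Big)dp>0,\qquad\Lc=\partial_0+\sum_{\alpha\neq0}c_\alpha\partial_\alpha^2.
\end{equation}
\end{prop}

The proof uses the Bellman function method of Burkholder \cite{Burk}. Compare the martingale description of differences of convex functions in \cite{KKV}.

\begin{proof}
A \emph{plan from $M$} consists of sets $\I_\pm$, constants $c_\alpha>0$, and a smooth map $Z$ on $[0,T]\times(\R/2\pi\mathbb Z)^{\I_+\cup\I_-}$. With $t=p_0\in[0,T]$, we require $Z=M$ near $t=0$ and $Z=0$ near $t=T$. The \emph{gain} of the plan is the integral in \eqref{gain}, with Lebesgue measure in $t$. It is unchanged if $Z(t,\cdot)$ and $c_\alpha$ are replaced by $Z(t/\delta,\cdot)$ and $c_\alpha/\delta$. Let $V(M)$ be the supremum of the gains of plans from $M$.

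A plan from $0$ is periodic in $t$, so it suffices to prove $V(0)>0$. Suppose instead that $V(0)=0$.

Let $P\geq0$. We can precede a plan by a segment between $M$ and $M+P$ depending only on $t$. Going up has gain $0$, and going down has gain $F(M)-F(M+P)$. Hence
\[
V(M)\geq V(M+P)\geq V(M)+F(M)-F(M+P).
\]
So $V$ is finite and Lipschitz, and both $-V$ and $F+V$ are nondecreasing.

Next let $M=\frac12(M_1+M_2)$. Take plans $Z^1,Z^2$ from $M_1,M_2$, with the same duration and disjoint sets of periodic variables. Introduce a new periodic variable $y$ with coefficient $1$. Let $\chi(y)\in[0,1]$ be smooth, with mean $\frac12$, and equal to $0$ or $1$ outside a set of small measure. We build a plan from $M$ in two stages.

For $t\leq0$ let $\zeta_t+\zeta_{yy}=0$ with $\zeta(0,\cdot)=\chi$, and put $Z=\zeta M_1+(1-\zeta)M_2$. Then
\[
\Lc Z=0,\qquad\frac d{dt}\int F(Z)\,dy=\int F''(Z)[Z_y,Z_y]\,dy,
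\]
and $Z\to M$ exponentially as $t\to-\infty$. If we place $y$ in $\I_+$, the gain of this stage is $\int F(\chi M_1+(1-\chi)M_2)\,dy-F(M)$. If we place $y$ in $\I_-$, it is $0$. With an arbitrarily small error we can cut $Z$ off to $M$ at a very negative time, and make it independent of $t$ near $t=0$.

For $t\geq0$ take $Z=\chi(y)Z^1(t/\delta,\cdot)+(1-\chi(y))Z^2(t/\delta,\cdot)$, dividing the coefficients of the old variables by $\delta$. The derivatives in $y$ contribute $O(\delta)$. As $\delta\to0$, the gain of this stage therefore tends to the average in $y$ of the gains of $\chi(y)Z^1+(1-\chi(y))Z^2$.

Letting $\chi$ tend to a characteristic function, we obtain
\[
V(M)\geq\tfrac12\big(V(M_1)+V(M_2)\big)+\Big(\tfrac12\big(F(M_1)+F(M_2)\big)-F(M)\Big)^+.
\]
Thus $V$ and $F+V$ are concave. Then $F=(-V)+(F+V)$ is twisted, a contradiction.
\end{proof}

\section{A first-order model}\label{sec:model}
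\subsection{Saddle tori and their envelopes}
Let $H_0\in C^\infty(\Sy_k)$ be uniformly elliptic and let $\T=\T_+\times\T_-$ be a flat torus. For a probability measure $\mu$ on $\T$ put $\Var\mu=\iint\dist(p,p')^2\,d\mu\,d\mu$. A smooth map $Q:\T\to\{H_0=0\}$ is a \emph{saddle torus} if, for some $c>0$,
\begin{equation}\label{saddle}
\pm H_0\Big(\int Q\,d\mu\Big)\leq-c\Var\mu\quad\text{whenever $p_\mp$ is constant on the support of $\mu$}.
\end{equation}
Set
\[
A(p)=H_0'(Q(p)),\qquad\hat A=A/\Tr A,\qquad\Sigma=\{S\in\Sy_k:\Tr S=1\},\qquad\W=\hat A(\T).
\]
For $S\in\Sigma$ let $d(S)=\dist(S,\W)$. We write $\Omega_r=\{S\in\Sigma:d(S)<r\}$ and $\Sigma_+=\{S\in\Sigma:S\geq0\}$.

Differentiating $H_0(Q)=0$ gives $A\cdot Q_\alpha=0$. Taking $\mu=(1-s)\delta_p+s\delta_{p'}$ in \eqref{saddle} and letting $s\to0$ gives
\begin{equation}\label{strict}
\pm A(p)\cdot\big(Q(p')-Q(p)\big)\leq-c\dist(p,p')^2\quad\text{if }p'_\mp=p_\mp.
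\end{equation}
So $p$ is the unique global saddle point of $A(p)\cdot Q(\cdot)$, and $\hat A$ and $Q$ are injective. The matrix $-A\cdot Q_{\alpha\beta}=A_\alpha\cdot Q_\beta$ is positive definite along $\T_+$ and negative definite along $\T_-$, hence invertible. Therefore $\hat A$ and $Q$ are embeddings, and
\[
S=\hat A(p)+Y,\qquad Y\in\mathcal Y_p:=\{Y:\Tr Y=0,\ Y\cdot Q_\alpha(p)=0\text{ for all }\alpha\},
\]
defines tubular coordinates near $\W$ in $\Sigma$. Extend the coordinate $p(S)$ with homogeneity zero, and put
\[
v_0(S)=S\cdot Q(p(S)),\qquad g(S)_{\alpha\beta}=-S\cdot Q_{\alpha\beta}(p(S)).
\]
Since $S\cdot Q_\alpha(p(S))=0$, we have
\begin{equation}\label{v0}
v_0'=Q(p(S)),\qquad v_0''[Y,Y]=\sum_{\alpha,\beta}(g^{-1})_{\alpha\beta}(Y\cdot Q_\alpha)(Y\cdot Q_\beta)\quad(Y\in\Sy_k).
\end{equation}
In particular $H_0(v_0')=0$ near $\W$.

Fix a smooth convex function $\rho$ with $\rho=0$ on $(-\infty,\frac12]$ and $\rho'=1$ on $[1,\infty)$. For a positive definite $B\in\Sy_k$ define
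\[
h_B(S)_{\alpha\beta}=\Tr(SQ_\alpha BQ_\beta),\qquad E_B^\pm(S)=\pm\Tr\rho\big(\pm2g(S)^{-1}h_B(S)\big),
\]
where $Q_\alpha$ is evaluated at $p(S)$. The matrix $h_B$ is the Gram matrix of the independent vectors $S^{1/2}Q_\alpha B^{1/2}$. So $g^{-1}h_B$ has real spectrum, and $E_B^\pm$ is smooth and $0$-homogeneous near $\W$. We call $Q$ \emph{controllable} if, for every $p$ and every nonzero $Y\in\mathcal Y_p$, one of the functions $E_B^\pm$ has a negative derivative at $A(p)$ in the direction $Y$.

\subsection{Existence of a controllable torus}
\begin{prop}\label{model}
Let $F$ be as in Proposition \ref{obs}. There is a controllable saddle torus for an operator of the form
\begin{equation}\label{H0}
H_0(M)=\sum_{l=1}^mF(\iota_l^TM\iota_l)+G^0_\cup(M)+G^0_\cap(M).
\end{equation}
Here the $\iota_l:\R^n\to\R^k$ are linear isometries, and $G^0_\cup$, $G^0_\cap$ are smooth, uniformly elliptic, and respectively convex and concave.
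\end{prop}

\begin{proof}
\emph{Step 1: preparation.} Take $Z$ from Proposition \ref{obs}. Add to each of $\I_\pm$ an index $\alpha_\pm$ on which $Z$ does not depend. Choose $c_{\alpha_+}$ larger than the sum of the other $c_\alpha$, $\alpha\in\I_+$.

For small $\eta>0$, inequality \eqref{gain} also holds for $\tilde F=F+\eta\Tr$. The operator $\Lc$ is invertible on trigonometric polynomials of mean zero. Approximating the integrand uniformly by a trigonometric polynomial, we find a smooth periodic $q$ and $\vartheta>0$ with
\begin{equation}\label{point}
\Lc q+\sum_{\I_+}c_\alpha F''(Z)[Z_\alpha,Z_\alpha]-[\Lc Z]_{\tilde F'(Z)}\geq3\vartheta\quad\text{everywhere}.
\end{equation}
Put $q^{\alpha_+}=q$, $q^{\alpha_-}=-q-\tilde F(Z)$, and $q^\alpha=0$ for the other indices. Set $c_0=0$, $\sigma_0=1$, and $\sigma_\alpha=\pm1$ on $\I_\pm$.

\emph{Step 2: a saddle torus.} We shall choose, in this order, $K$ large, $a\in(0,\frac12)$ small, and a large integer $L$. Let $j$ be smooth, even and convex, with $j(r)=\frac{1-a}2(r^2-1)$ on $[0,1]$ and $|j'|\leq1-\frac a2$. For $W\in\Sy_2$ let $r(W)\geq0$ be half the difference of its eigenvalues. Define
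\[
\Gamma_\alpha(W)=\tfrac12\Tr W+\sigma_\alpha j(r(W)),\qquad O(s)=\begin{pmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{pmatrix}.
\]
The operator $\Gamma_\alpha$ is smooth and uniformly elliptic, and $\sigma_\alpha\Gamma_\alpha$ is convex. At $tI+O(s)$ it has value $t$ and gradient $\frac12(I+\sigma_\alpha(1-a)O(s))$.

Let $\T=(\R/2\pi L\mathbb Z)^\I$, and let $\T_\pm$ collect the variables with $\sigma_\alpha=\pm1$. Define
\[
Q^*(p)=Z\oplus\bigoplus_{\alpha\in\I}\big(q^\alpha I+KO(p_\alpha)\big)\oplus\bigoplus_{\alpha\in\I}O(p_\alpha/L).
\]
For a symmetric matrix $M$ with corresponding diagonal blocks $M^x,W^\alpha,\tilde W^\alpha$, put
\[
H^*(M)=\tilde F(M^x)+\sum_\alpha K\Gamma_\alpha(W^\alpha/K)+\sum_\alpha\Gamma_\alpha(\tilde W^\alpha).
\]
Let $\langle\cdot\rangle$ denote the average with respect to a probability measure $\mu$. Then
\[
H^*(\langle Q^*\rangle)=F(\langle Z\rangle)-\langle F(Z)\rangle-\frac{1-a}2\sum_\alpha\sigma_\alpha\Big(K\big(1-|\langle e^{ip_\alpha}\rangle|^2\big)+1-|\langle e^{ip_\alpha/L}\rangle|^2\Big).
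\]
We have $|F(\langle Z\rangle)-\langle F(Z)\rangle|\leq C\sum_\alpha(1-|\langle e^{ip_\alpha}\rangle|^2)$, with $C$ depending only on $F$ and $Z$. So $Q^*$ is a saddle torus for $H^*$ once $K$ is large. With $A^*=(H^*)'(Q^*)$,
\[
g^*_{\alpha\beta}:=-A^*\cdot Q^*_{\alpha\beta}=F''(Z)[Z_\alpha,Z_\beta]+(1-a)(K+L^{-2})\sigma_\alpha\delta_{\alpha\beta}.
\]

\emph{Step 3: a pointwise inequality.} Let $\mathsf D=\diag(\sqrt{c_\alpha})$ and $\mathsf N=K\mathsf D(g^*)^{-1}\mathsf D$. This matrix is close to $\diag(\sigma_\alpha c_\alpha)$, and its kernel is the $0$-th axis. We take the parameters so that its largest eigenvalue exceeds the sum of its other positive eigenvalues, by a margin independent of $L$. Let $\Pi^\pm$ be its positive and negative spectral projections. Put
\[
c^\pm=K^2(g^*)^{-1}\mathsf D\Pi^\pm\mathsf D(g^*)^{-1},\qquad\Lc_\pm=\sum c^\pm_{\alpha\beta}\partial_\alpha\partial_\beta,\qquad\Lc'=\partial_0+\Lc_++\Lc_-.
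\]
We claim that $K$ and $a$ can be fixed so that, for all large $L$,
\begin{equation}\label{key}
[\Lc'Q^*]_{A^*}+A^*\cdot\Lc_+Q^*\leq-\vartheta\quad\text{on }\T.
\end{equation}
For fixed $K$, the blocks $O(p_\alpha/L)$ change the left-hand side by a quantity of order $1/L$, and the expression is continuous in $a$ up to $a=0$. So we drop these blocks, set $a=0$, and prove the bound $-2\vartheta$. In this step $\approx$ means equality up to $C/K$.

We have $K(g^*)^{-1}\mathsf D\Pi^\pm\approx\pm\diag(\sqrt{c_\alpha}\,1_{\I_\pm}(\alpha))$, and $c^\pm$ is this matrix times its transpose. Hence
\[
c^\pm\approx\diag(c_\alpha1_{\I_\pm}(\alpha)),\qquad0\leq c^\pm_{\alpha\alpha}\leq CK^{-2}\quad\text{for }\alpha\notin\I_\pm.
\]
The $\alpha$-th block of $A^*$ is now a projection of rank one. That block contributes
\[
\big(\Lc'q^\alpha-\sigma_\alpha K(c^+_{\alpha\alpha}+c^-_{\alpha\alpha})\big)^-
\]
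to $[\Lc'Q^*]_{A^*}$. For large $K$ this is $\approx Kc^+_{\alpha\alpha}-\Lc q^\alpha$ if $\alpha\in\I_+$, and $\approx0$ otherwise. The first block contributes $\approx[\Lc Z]_{\tilde F'(Z)}$. Finally,
\[
A^*\cdot\Lc_+Q^*=-c^+\cdot g^*\approx-K\sum_{\I_+}c^+_{\alpha\alpha}-\sum_{\I_+}c_\alpha F''(Z)[Z_\alpha,Z_\alpha].
\]
The terms of order $K$ cancel, and \eqref{point} proves the claim.

\emph{Step 4: adding entries that the operator does not see.} Let $\gamma^\alpha,\tilde\gamma^\alpha$, for $\alpha\in\I$, be pairwise anticommuting real symmetric involutions of some $\R^m$. We may assume that they have zero diagonal: take one more such involution and use a basis of its eigenvectors. Define
\[
Q=Q^*\otimes I_m+I\otimes L^{3/2}\sum_\alpha\sqrt{c_\alpha}\big(\cos(p_\alpha/L)\gamma^\alpha+\sin(p_\alpha/L)\tilde\gamma^\alpha\big),\qquad H_0(M)=\sum_{l=1}^mH^*(M_{ll}).
\]
Here $M_{ll}$ are the diagonal blocks with respect to $\R^m$. The size $k$ of these matrices does not depend on $L$.

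Since $Q_{ll}=Q^*$, the map $Q$ is a saddle torus for $H_0$, with $A=A^*\otimes I_m$ and $g(A)=mg^*$. Apart from the copies of $F$, the operator $H_0$ is a sum of convex or concave uniformly elliptic operators, one on each diagonal block. Moving small multiples of the traces of these blocks between the convex and the concave part gives \eqref{H0}. Moreover, as $L\to\infty$,
\begin{equation}\label{derQ}
Q_\alpha=Q^*_\alpha\otimes I_m+\sqrt{Lc_\alpha}\,e^\alpha,\qquad Q_{\alpha\beta}-Q^*_{\alpha\beta}\otimes I_m\to0.
\end{equation}
The $e^\alpha$ are anticommuting symmetric involutions acting only on the factor $\R^m$. In particular they commute with $A$.

\emph{Step 5: controllability.} Suppose that it fails along a sequence $L\to\infty$, at points $p$ and unit vectors $Y\in\mathcal Y_p$. Pass to a subsequence along which $Y$, $e^\alpha$, $A$ and the first two derivatives of $Q^*$ at $p$ converge. We keep the same letters for the limits, for which \eqref{key} still holds. Let $Y^*=\frac1m\sum_lY_{ll}$. Since $c_0=0$,
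\begin{equation}\label{Ycon}
|Y|=1,\qquad\Tr Y=0,\qquad Y^*\cdot\partial_0Q^*=0.
\end{equation}

Fix $B>0$ and consider $E^\pm_{B/L}$. By \eqref{derQ}, $h_{B/L}(S)\to\mathsf D\tilde h(S)\mathsf D$, where $\tilde h(S)_{\alpha\beta}=\Tr(Se^\alpha Be^\beta)$. The matrix $\tilde h$ is symmetric, so anticommutation gives $\tilde h(A)=(A\cdot B)I$. Thus the limit of $2g^{-1}h_{B/L}$ at $A$ has the spectrum of $\frac{2A\cdot B}{mK}\mathsf N$.

If $A\cdot B$ is large, the nonzero eigenvalues have modulus greater than $1$. Up to a constant, $E^\pm_{B/L}$ is then the sum of the eigenvalues lying in $\pm(1,\infty)$. This is an analytic function of the matrix near the limit, so derivatives pass to the limit. By first-order perturbation theory, half the derivative in the direction $Y$ tends to
\begin{equation}\label{limder}
\frac1{mK}\Tr\big(\Pi^\pm\mathsf N\tilde h(Y)\big)+\frac{A\cdot B}{mK^2}\,Y^*\cdot\Lc_\pm Q^*\geq0.
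\end{equation}
This expression is linear in $B$, so the inequality holds for all $B>0$.

Diagonalizing $\mathsf N$, we can write
\[
\Tr\big(\Pi^\pm\mathsf N\tilde h(Y)\big)=\Tr(\Pi^\pm\mathsf N)\,B\cdot\Phi_\pm(Y),\qquad\Phi_\pm(Y)=\sum_it_i^\pm\,\hat e_i^\pm Y\hat e_i^\pm.
\]
Here the $\hat e_i^\pm$ are unit linear combinations of the $e^\alpha$, hence symmetric involutions. The weights $t_i^\pm>0$ are the normalized eigenvalues and have sum $1$. One of the $t_i^+$ exceeds $\frac12$, so $\Phi_+$ is injective. Since $A^*\cdot\Lc_\pm Q^*=-c^\pm\cdot g^*=-K\Tr(\Pi^\pm\mathsf N)$, inequality \eqref{limder} says that
\[
\Phi_+(Y)\geq s_+A,\qquad\Phi_-(Y)\leq s_-A,\qquad s_\pm:=\frac{Y^*\cdot\Lc_\pm Q^*}{A^*\cdot\Lc_\pm Q^*}.
\]
The maps $\Phi_\pm$ preserve the partial trace over $\R^m$. Hence $s_+A^*\leq Y^*\leq s_-A^*$.

If $s_+=s_-$, both vanish because $\Tr Y^*=0$. Then $\Phi_+(Y)$ is nonnegative and traceless, so $Y=0$. This contradicts \eqref{Ycon}.

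If $s_+<s_-$, put $B^*=(s_-A^*-Y^*)/(s_--s_+)$. Then
\[
0\leq B^*\leq A^*,\qquad B^*\cdot\partial_0Q^*=B^*\cdot\Lc_-Q^*=0,\qquad B^*\cdot\Lc_+Q^*=A^*\cdot\Lc_+Q^*.
\]
So $[\Lc'Q^*]_{A^*}\geq-B^*\cdot\Lc'Q^*=-A^*\cdot\Lc_+Q^*$, which contradicts \eqref{key}.
\end{proof}

\subsection{Global barriers}
From now on, functions denoted by $v$ or $w$ on $\Sigma$ are identified with their $1$-homogeneous extensions.

\begin{lemma}\label{bar}
For every saddle torus there are continuous functions $\underline v\leq\overline v$ on $\Sigma_+$ and constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] Near $\W$ both functions are smooth and $\underline v\leq v_0\leq\overline v$. The derivatives of order $i\leq2$ of $\overline v-v_0$ and $\underline v-v_0$ are bounded by $Cd^{12-i}$.
\item[(ii)] At every $S\in\Sigma_+$, $\overline v$ is touched from above by a smooth $1$-homogeneous function $\phi$, defined near $S$, with
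\[
|\phi'(S)|+|\phi''(S)|\leq C,\qquad H_0(\phi'(S))\leq-c\,d(S)^{12}.
\]
Near $\W$ one can take $\phi=\overline v$. The same holds for $\underline v$ from below, with $H_0(\phi'(S))\geq c\,d(S)^{12}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $S\in\Sigma$ and small $\theta>0$ put
\[
d_p=|S-\hat A(p)|,\qquad f_p(S)=S\cdot Q(p)+\theta d_p^{12},\qquad b_{p_-}=\max_{p_+}f_p,
\]
and extend $f_p$ and $b_{p_-}$ with homogeneity one. On $\Sigma_+$ we have $f_p'=Q(p)+\theta\xi_p$, with $|\xi_p|\leq Cd_p^{11}$ and $\hat A(p)\cdot\xi_p=-11d_p^{12}$.

Let $\mu$ be a probability measure on $\T_+\times\{p_-\}$. We expand $H_0$ at $\langle Q\rangle$ and use $|H_0'(\langle Q\rangle)-A(p)|\leq C|\langle Q\rangle-Q(p)|$. By \eqref{saddle} and Young's inequality, for $\theta$ small,
\begin{equation}\label{mix}
H_0(\langle f_p'\rangle)\leq-c\Var\mu-c\theta\langle d_p^{12}\rangle+C\theta(\Var\mu)^{1/2}\langle d_p^{22}\rangle^{1/2}+C\theta^2\langle d_p^{22}\rangle\leq-c'\theta\,d^{12}.
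\end{equation}

For $S$ near $\hat A(p^0)$, the function $p\mapsto f_p(S)$ is a $C^2$-small perturbation of $\hat A(p^0)\cdot Q$. By \eqref{strict} it has a strict, nondegenerate global saddle point $\bar p(S)$. This point is smooth in $S$ and equals $p^0$ at $S=\hat A(p^0)$. So $\min_{p_-}b_{p_-}(S)=f_{\bar p(S)}(S)$ is smooth near $\W$, and the minimum is attained only at $\bar p_-(S)$. For $p_-$ close to $\bar p_-(S)$, the function $b_{p_-}$ is smooth near $S$, with uniform bounds. For $\theta=0$ the saddle point is $p(S)$. Comparing the two saddle values at $p'=(\bar p_+(S),p_-(S))$ gives
\[
0\leq\min_{p_-}b_{p_-}-v_0\leq\theta d_{p'}^{12}\leq Cd^{12}.
\]
The bounds on the derivatives follow from Taylor's formula.

Let $\chi$ be a cutoff on $\Sigma$, supported in this neighborhood of $\W$ and equal to $1$ near $\W$. Let $b^\beta_{p_-}$ be the symmetric mollification of $b_{p_-}$ on $\Sigma$ at scale $\beta$. By convexity $b^\beta_{p_-}\geq b_{p_-}$. Define
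\[
\overline v=\min_{p_-}\big(\chi b_{p_-}+(1-\chi)b^\beta_{p_-}\big),
\]
and let $\phi$ be a function attaining the minimum at $S$. If $S\in\operatorname{supp}\chi$ and $\beta$ is small, its index is close to $\bar p_-(S)$. So $\phi$ is smooth near $S$ in all cases, with bounds independent of $S$.

Almost everywhere, the gradient of $b_{p_-}$ is one of the $f_p'$. Hence $\phi'(S)$ differs from some average $\langle f_p'(S)\rangle$ by at most $C\beta$, and there is no error near $\W$. Fixing $\beta$ small, we get (ii) from \eqref{mix}.

The function $\underline v$ is built in the same way from $\max_{p_+}\min_{p_-}(S\cdot Q-\theta d_p^{12})$. Finally,
\[
\underline v\leq\max_{p_+}\min_{p_-}S\cdot Q\leq\min_{p_-}\max_{p_+}S\cdot Q\leq\overline v.\qedhere
\]
\end{proof}

\section{Singular solutions for operators that are not twisted}\label{sec:sing}
\begin{thm}\label{nec}
Let $F\in C^\infty(\Sy_n)$ be uniformly elliptic and not twisted. Then some equation \eqref{sum} has an entire nonquadratic solution which is homogeneous of degree two and has bounded Hessian.
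\end{thm}

Fix $H_0$ and $Q$ from Proposition \ref{model}. Let $N$ be a large integer, $\eps=1/N$ and $\nu=Nk$. Until Subsection \ref{end}, the constants $c$ and $C$ do not depend on $N$.

\subsection{Invariant functions}
Identify $\R^\nu$ with the space of $N\times k$ matrices $X$, on which $O(N)$ acts from the left. Write $M\in\Sy_\nu$ as an $N\times N$ array of $k\times k$ blocks $M_{ij}$. Put
\[
\bar M=\eps\sum_iM_{ii},\qquad M^\circ=M-I_N\otimes\bar M,\qquad\text{so that}\quad|M|^2=N|\bar M|^2+|M^\circ|^2.
\]
The continuous, invariant, $2$-homogeneous functions are those of the form $u(X)=\frac12v(S)$, where $S=X^TX$ and $v\in C(\Sigma_+)$. We keep this correspondence between the letters $u$ and $v$. Where $v$ is smooth,
\begin{equation}\label{hess}
M=D^2u=I_N\otimes v'(S)+\mathsf R,\qquad\mathsf R[\Xi,\Xi]=2v''(S)[\sym X^T\Xi,\sym X^T\Xi].
\end{equation}
After a rotation, the first $k$ rows of $X$ form $S^{1/2}$ and the others vanish. Then $\mathsf R$ acts on the first $k$ rows and does not depend on $N$. With $\tau(S,v'')=\sum_i\mathsf R_{ii}$ we have
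\begin{equation}\label{split}
\bar M=v'+\eps\tau,\qquad M^\circ=(\mathsf R-\eps I_k\otimes\tau)\oplus(-\eps I_{N-k}\otimes\tau),\qquad|M^\circ|\leq|\mathsf R|.
\end{equation}

Define
\[
\mathcal E_B^\pm(M)=\pm\Tr\rho\big(\pm(I_N\otimes B^{1/2})M^\circ(I_N\otimes B^{1/2})\big).
\]
These functions are invariant, $\mathcal E^+_B$ is convex and $\mathcal E^-_B$ is concave. For bounded $v''$ and small $\eps$, the second summand of $M^\circ$ in \eqref{split} does not contribute, since $\rho=0$ near $0$. Thus, for $S$ near $\W$, $\mathcal E_B^\pm(D^2u)$ is a fixed smooth function of $(S,v'',\eps)$.

For $v=v_0$, formula \eqref{v0} gives $\mathsf R=2\sum(g^{-1})_{\alpha\beta}\,XQ_\alpha\otimes XQ_\beta$. The Gram matrix of the vectors $XQ_\alpha B^{1/2}$ is $h_B$. So at $v''=v_0''$ and $\eps=0$ that smooth function equals $E_B^\pm(S)$.

\subsection{An exact solution near $\W$}
Put $E_0(S)=A(p(S))\cdot\tau(S,v_0'')$. By controllability and separation, the differentials of the $E_B^\pm$ at $\hat A(p)$ generate the dual of $\mathcal Y_p$ as a convex cone. By compactness, finitely many of them, $E_1,\dots,E_\ell$, do so for every $p$. Let $\mathcal E_1,\dots,\mathcal E_\ell$ be the corresponding operators.

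At each $p$, the restriction of $-dE_0$ to $\mathcal Y_p$ is a combination of the $dE_j$ with strictly positive coefficients. Such coefficients can be continued smoothly to nearby $p$. A partition of unity then gives smooth $\kappa_j\geq0$ such that, in the coordinates $(p,Y)$,
\[
E:=E_0+\sum_j\kappa_jE_j\quad\text{satisfies}\quad\partial_YE(p,0)=0.
\]
Since $Q$ is an embedding, we may write $\kappa_j=\kappa_j(Q(p))$ with $\kappa_j$ smooth and nonnegative on $\Sy_k$.

Because $\partial_YE(p,0)=0$, the function
\[
w(p,Y)=\frac1{\Tr A(p)}\Big(-E(p,0)+\int_0^1\frac{E(p,sY)-E(p,0)}{s^2}\,ds\Big)
\]
is smooth. It satisfies $A\cdot w'=(\Tr A)(w-Y\cdot\partial_Yw)=-E$. Set
\[
v_N=v_0+\eps w,\qquad H_1(M)=H_0(\bar M)+\eps\sum_j\kappa_j(\bar M)\mathcal E_j(M).
\]
By \eqref{split} and Taylor's formula in $\eps$, the terms of order $1$ and $\eps$ in $H_1(D^2u_N)$ vanish. Hence
\[
H_1(D^2u_N)=\eps^2e_\eps(S)\quad\text{near }\W,
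\]
with $e_\eps$ smooth and bounded in $C^2$.

To remove this error we recover $S$ from the Hessian. Let $\mathbf m(M)=(\bar M,\mathcal E_1(M),\dots,\mathcal E_\ell(M))$. As $\eps\to0$, the maps $S\mapsto\mathbf m(D^2u_N)$ converge smoothly to $(Q(p(S)),E_1,\dots,E_\ell)$. This limit is injective on $\W$. Its differential on $\Sigma$ is injective there too, because the $dE_j$ span the dual of $\mathcal Y_p$. So it embeds a neighborhood of $\W$.

Fix $r>0$ such that all the preceding local statements, including those of Lemma \ref{bar}, hold on $\overline\Omega_{3r}$. For small $\eps$ the maps above have left inverses on $\Omega_{2r}$, which extend to smooth maps into $\Sigma$ with uniform $C^2$ bounds. Composing with $\mathbf m$, we obtain an invariant map $\mathbf s:\Sy_\nu\to\Sigma$ with $\mathbf s(D^2u_N)=S$ on $\Omega_{2r}$. Extend $w$ and $e_\eps$ from $\Omega_{2r}$ to $\Sigma$ with a cutoff, and put
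\[
H_2(M)=H_1(M)-\eps^2e_\eps(\mathbf s(M)).
\]
Then $H_2(D^2u_N)=0$ for $S\in\Omega_{2r}$.

Next define
\[
\overline v_N=\overline v+\eps w+\eps^6\Tr S,\qquad\underline v_N=\underline v+\eps w-\eps^6\Tr S.
\]
For $S\in\Sigma_+$ let $M_S$ be the Hessian \eqref{hess} associated with $\phi+\eps w+\eps^6\Tr S$, where $\phi$ is the upper test function of Lemma \ref{bar}. We claim that, for large $N$,
\begin{equation}\label{super}
H_2(M_S)\leq-c\,d(S)^{12}+C_1\eps^6.
\end{equation}
Outside $\Omega_{2r}$ this follows from $|H_2(M_S)-H_0(\phi')|\leq C\eps$. In $\Omega_{2r}$, the expression $H_2(D^2u)$ is $H_0(v')$ plus $\eps$ times a function of $(S,v',v'')$ that is uniformly Lipschitz on bounded sets. Subtracting $H_2(D^2u_N)=0$ and using Lemma \ref{bar}(i), we get
\[
H_2(M_S)\leq H_0(\overline v')+C\eps d^{10}+C\eps^6.
\]
Young's inequality gives \eqref{super}. The symmetric inequality holds for $\underline v_N$.

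\subsection{The structure of the operator}
Let $\U=\{M:|\bar M|^2+|M^\circ|^2\leq K_1^2\}$. By \eqref{split} we can fix $K_1$, independent of $N$, so that $\frac12\U$ contains $D^2u_N$ for $S\in\Omega_{2r}$, all the matrices $M_S$, and their analogues for $\underline v_N$. For $\omega\in\mathbb S^{N-1}$ put $M_\omega=\sum\omega_i\omega_jM_{ij}$, and define
\[
F_N(M)=\sum_l\int F(\iota_l^TM_\omega\iota_l)\,d\omega.
\]

\begin{lemma}\label{struct}
For large $N$ there are smooth invariant operators $G_\cup$ and $G_\cap$ on $\Sy_\nu$, respectively convex and concave, with gradients between $c\eps I$ and $C\eps I$, such that
\[
H:=F_N+G_\cup+G_\cap=H_2\quad\text{and}\quad G_\cup''\geq c\eps\quad\text{on }\U.
\]
Moreover, $\mathbf s$ is bounded in $C^2(\U)$ independently of $N$.
\end{lemma}
\begin{proof}
Derivatives are measured with respect to the norm $|\cdot|$ on $\Sy_\nu$. The linear map $M\mapsto\bar M$ has norm $\sqrt\eps$. Since $\rho(t)\leq Ct^2$, $\rho'(t)\leq C|t|$ and $\rho''\leq C$, the $\mathcal E_j$ are bounded in $C^2(\U)$. Hence so is $\mathbf s$.

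The gradient of $\mathcal E_j$ has the form $P^\circ$, with $P\geq0$ and $|P|\leq C$. It therefore lies between $-C\sqrt\eps I$ and $CI$. It follows that $\eps\kappa_j(\bar M)\mathcal E_j$ has gradient between $-C\eps^{3/2}I$ and $C\eps I$. Its Hessian differs from $\eps\kappa_j\mathcal E_j''$ by at most $C\eps^{3/2}$.

For any $M$ we have $M_\omega=\bar M+(M^\circ)_\omega$, and the entries of $(M^\circ)_\omega$ are traceless quadratic forms in $\omega$. Hence
\[
\int|M_\omega-\bar M|^2\,d\omega\leq2\eps^2|M^\circ|^2.
\]
Apply this both to $M\in\U$ and to the direction of differentiation. We find that the first and second derivatives of $\mathcal R(M)=\sum_lF(\iota_l^T\bar M\iota_l)-F_N(M)$ are at most $C\eps^{3/2}$ on $\U$.

Now put
\begin{align*}
G_\cup&=G^0_\cup(\bar M)+\eps\sum{}^{+}\kappa_j(\bar M)\mathcal E_j+\delta\eps|M|^2+\mathcal R-\eps^2e_\eps(\mathbf s),\\
G_\cap&=G^0_\cap(\bar M)+\eps\sum{}^{-}\kappa_j(\bar M)\mathcal E_j-\delta\eps|M|^2,
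\end{align*}
where $\sum^\pm$ runs over the operators of type $\mathcal E_B^\pm$. The first term in each line has gradient between $c\eps I$ and $C\eps I$. The matrices in $\U$ have operator norm at most $2K_1$. So, for a fixed small $\delta$ and large $N$, the gradient bounds hold on $\U$, together with $G_\cup''\geq\delta\eps$ and $G_\cap''\leq-\delta\eps$. Extend both operators by Lemma \ref{ext} and its concave version.
\end{proof}

Let $\chi$ be a fixed smooth function of $|\bar M|^2+|M^\circ|^2$, with values in $[0,1]$, equal to $1$ on $\frac12\U$ and supported in $\U$. For $\varphi\in C^\infty(\Sigma)$ put
\[
H_\varphi=H+\chi\,\varphi(\mathbf s).
\]
If $\|\varphi\|_{C^2}=o(\eps)$, the new term can be added to $G_\cup$ without affecting its convexity or the order of its ellipticity constants.

To obtain a bounded Hessian we use a cut-off in the spirit of Krylov \cite{Krylov12}. Suppose $c\eps I\leq H_\varphi'\leq C\eps I$. Take a smooth function $\pi$ with $\pi''>0$, $\pi'(-\infty)=c/2$ and $\pi'(+\infty)=2C$. Let $P(M)=\eps\Tr\pi(M)-K_2$, with $K_2$ so large that $P\leq H-2$ on $\U$. Then $P-H\to+\infty$ as $|M|\to\infty$. Let $\mathfrak m(s,t)=\frac12(s+t+\varrho(s-t))$, where $\varrho$ is smooth, convex and equal to $|\cdot|$ outside $(-1,1)$. The operator
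\[
\tilde H_\varphi=\mathfrak m(H_\varphi,P)
\]
is invariant and has ellipticity constants of order $\eps$. It equals $H_\varphi$ on $\U$. It is at least $P$ everywhere, and equals $P$ outside a bounded set.

\subsection{A global solution}
The barriers fail by $C_1\eps^6$ near $\W$. We compensate for this by letting $\varphi$ depend on the solution.

\begin{prop}\label{fix}
For large $N$ there are a smooth $\varphi$ with $\|\varphi\|_{C^2}\leq C\eps^2$, and a continuous $v$ with $\underline v_N\leq v\leq\overline v_N$, such that $\tilde H_\varphi(D^2u)=0$ in $\R^\nu\setminus\{0\}$ in the viscosity sense.
\end{prop}
\begin{proof}
Let $\mathcal C=\{\tilde v\in C(\Sigma_+):\underline v_N\leq\tilde v\leq\overline v_N\}$. Given $\tilde v\in\mathcal C$, truncate $2\eps^{-6}(\tilde v-v_N)$ to $[-1,1]$ on $\Omega_r$ and extend it by zero to $\Sigma$. Mollify at scale $\eps^2$ and multiply by $-(C_1+1)\eps^6$. Call the result $\varphi$. It depends continuously on $\tilde v$, and
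\[
|\varphi|\leq C\eps^6,\qquad\|\varphi\|_{C^2}\leq C\eps^2.
\]
Consider the equation
\begin{equation}\label{pen}
\tilde H_\varphi(D^2u)=2\varkappa\,\frac{u-\tilde u}{|X|^2}\quad\text{in }\R^\nu\setminus\{0\}.
\end{equation}
Since $\eps\nu=k$, we can fix $\varkappa\geq\mathcal M^+(I)+1$, independent of $N$, such that $|X|+|X|^3$ is a strict supersolution of $\mathcal M^+(D^2u)=2\varkappa u/|X|^2$. Comparison then holds for \eqref{pen} among functions bounded by a multiple of $|X|^2$. Large multiples of $\pm|X|^2$ are barriers, so Perron's method \cite{CIL} gives a unique solution in this class. By uniqueness it is invariant and $2$-homogeneous, and so corresponds to some $v\in C(\Sigma_+)$.

Interior H\"older estimates and stability show that $\tilde v\mapsto v$ is compact and continuous. By Schauder's theorem there is $\tilde v\in\mathcal C$ with
\[
\tilde v=\max\{\underline v_N,\min\{v,\overline v_N\}\}.
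\]
It remains to show that $b:=\max|v-\tilde v|$ is zero.

Suppose that $b=(v-\overline v_N)(S_0)>0$; the other sign is symmetric. Then $u$ is touched from above by a function with Hessian $M_{S_0}+bI$. Equation \eqref{pen} gives $\varkappa b\leq\tilde H_\varphi(M_{S_0})+b\mathcal M^+(I)$. With \eqref{super} we get
\begin{equation}\label{touch}
b+c\,d(S_0)^{12}\leq C_1\eps^6+\varphi(\mathbf s(M_{S_0})).
\end{equation}
Thus $b\leq C\eps^6$ and $d(S_0)\leq C\sqrt\eps$. By Lemma \ref{bar}(i), the function $z=v-v_N$ satisfies $|z|\leq C\eps^6$ in the ball of radius $\eps$ about $S_0$ in $\Sy_k$.

On that ball both $u$ and $u_N$ solve $|\tilde H_\varphi(D^2\,\cdot)|\leq C\eps^6$. Since $S$ is uniformly positive definite there, the map $\Xi\mapsto\sym X^T\Xi$ is onto $\Sy_k$, with nonzero singular values bounded above and below. So \eqref{hess} gives, in the viscosity sense,
\[
\eps\mathcal M^+(z'')+C|z'|\geq-C\eps^6,\qquad\eps\mathcal M^-(z'')-C|z'|\leq C\eps^6.
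\]
Here the Pucci operators act on functions on $\Sy_k$, and their constants do not depend on $N$. Rescale the ball to unit size and apply the Krylov--Safonov H\"older estimate \cite{Trud}. For some $\beta>0$ independent of $N$,
\[
|z(S)-z(S_0)|\leq C\eps^{6+\beta}\quad\text{if }|S-S_0|\leq2\eps^2.
\]
We have $z(S_0)\geq\eps^6$, and $\overline v_N-v_N\geq\eps^6$ on $\Omega_r$. Hence $\tilde v-v_N\geq\eps^6/2$ at the points of $\Sigma$ within $2\eps^2$ of $S_0$. Therefore $\varphi=-(C_1+1)\eps^6$ within $\eps^2$ of $S_0$. On the other hand, comparing $M_{S_0}$ with $D^2u_N$ gives
\[
|\mathbf s(M_{S_0})-S_0|\leq C\big(d(S_0)^{10}+\eps^6\big)\leq\eps^2.
\]
So the right-hand side of \eqref{touch} is negative, a contradiction.
\end{proof}

\subsection{Proof of the main results}\label{end}
\begin{proof}[Proof of Theorem \ref{nec}]
Let $u$ be given by Proposition \ref{fix}. Near $\W$ we have $|v-v_0|\leq C(d^{12}+\eps)$. If $u$ were quadratic, then $v(S)=S\cdot Q^\sharp$ for some matrix $Q^\sharp$. Comparing on the ball of radius $\sqrt\eps$ about $\hat A(p)$ would give $|Q^\sharp-Q(p)|\leq C\sqrt\eps$ for every $p$. Since $Q$ is not constant, we can fix $N$ so that $u$ is not quadratic. By Lemma \ref{C11} below, $D^2u$ takes its values in a closed ball $\mathcal B\subset\Sy_\nu$.

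We now rewrite the equation $\mathfrak m(H_\varphi,P)=0$. Choose $K_3>1$ so that $K_3P-H_\varphi$ is convex and nondecreasing near $\mathcal B$. For each $s$, the function $t\mapsto\mathfrak m(t,(s+t)/K_3)$ has derivative at least $1/K_3$. Call its zero $-\psi(s)$. The function $\psi$ is smooth, and it is convex and nondecreasing because $\mathfrak m$ is. The equation is equivalent to
\[
H_\varphi+\psi(K_3P-H_\varphi)=0.
\]
The last term is convex and nondecreasing near $\mathcal B$, and we include it in $G_\cup$, together with $\chi\varphi(\mathbf s)$. We also add a small multiple of $|M|^2$ to $G_\cup$ and subtract it from $G_\cap$. Thus $u$ solves $F_N+G_\cup+G_\cap=0$, where near $\mathcal B$ both $G_\cup$ and $G_\cap$ are smooth and uniformly elliptic, and $G_\cup''>0>G_\cap''$.

Replace the integral in $F_N$ by an average over $J'$ equidistributed points $\omega$. The error tends to zero in $C^2(\mathcal B)$ as $J'\to\infty$, so it too can be included in $G_\cup$. Multiply the equation by $J'$, and extend $G_\cup,G_\cap$ from $\mathcal B$ by Lemma \ref{ext}. With $J=mJ'$ and $B_j$ running over the maps $\omega\otimes\iota_l$, we arrive at
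\[
\sum_{j=1}^JF(B_j^TD^2u\,B_j)+G_\cup(D^2u)+G_\cap(D^2u)=0\quad\text{a.e. in }\R^\nu.
\]
The function $u\big(\sum_jB_jx_j+y+z\big)$ is the required solution of \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{largest}]
If $F$ is twisted, the operator in \eqref{sum} is smooth, uniformly elliptic and twisted. Then (b) and (c) follow from Theorem \ref{suff} and Corollary \ref{liou}. If $F$ is not twisted, the solution of Theorem \ref{nec} violates (c). It also violates (b), since a $C^2$ function which is homogeneous of degree two is quadratic.

The twisted operators form one of the classes considered in Corollary \ref{largest}. Any such class that contains $F$ contains all the operators in \eqref{sum}, so $F$ is twisted.
\end{proof}

\begin{rem}
The solution of Theorem \ref{nec} is a stationary solution of the corresponding parabolic equation. By Corollary \ref{liou}, condition (a) is therefore also equivalent to the parabolic version of (b).
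\end{rem}

\begin{rem}
Theorem \ref{main} does not say that the single equation \eqref{eq} has singular solutions whenever $F$ is not twisted. Example \ref{ex} shows that this is false. Our proof gives no useful bound on $J$ and $\nu$, and we do not know whether $G_\cup$ and $G_\cap$ can be replaced by a constant in \eqref{sum}.
\end{rem}

\appendix
\section{$C^{1,1}$ regularity of homogeneous solutions to equations convex at infinity}
The following lemma uses the convex envelope argument of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lemma}\label{C11}
Let $H\geq P$ be uniformly elliptic operators on $\Sy_\nu$, with $P$ convex and $H=P$ outside a bounded set. Let $u\in C(\R^\nu)$ be homogeneous of degree two and solve $H(D^2u)=0$ in $\R^\nu\setminus\{0\}$ in the viscosity sense. Then $D^2u\in L^\infty(\R^\nu)$.
\end{lemma}
\begin{proof}
The equation also holds at the origin. Indeed, $u$ is differentiable there. Adding a small linear function to a test function that touches strictly at $0$ moves the contact to a nearby nonzero point, and we can pass to the limit.

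For large $t$ the function $U=u+\frac t2|x|^2$ grows quadratically. Let $\Gamma$ be its convex envelope and put $\hat u=\Gamma-\frac t2|x|^2\leq u$. We claim that $H(D^2\hat u)\leq0$.

Let $\phi$ touch $\hat u$ from below at $x$. If $\hat u(x)=u(x)$, the inequality is clear. Otherwise there is a nontrivial convex combination $x=\sum\theta_ix_i$ with $\Gamma(x)=\sum\theta_iU(x_i)$. Then $\Gamma$ is affine on a segment through $x$, so $D^2\phi(x)$ has an eigenvalue at most $-t$. For large $t$ this gives $H(D^2\phi(x))=P(D^2\phi(x))$. Moreover $\Gamma(x+h)\leq\sum\theta_iU(x_i+h)$, with equality at $h=0$. So, up to a constant, $\phi(x+\cdot)$ touches $\sum\theta_iu(x_i+\cdot)$ from below. The latter function is a supersolution of $P=0$ by (V1). This proves the claim.

Hence $w=u-\hat u\geq0$ belongs to $\underline\Sy$ and is $2$-homogeneous. It vanishes wherever a paraboloid with Hessian $-tI$ touches $u$ from below on $\R^\nu$. Apply (V3) to the difference of $u$ and a quadratic solution. Together with the quadratic growth of $u$, this shows that $|\{w>0\}\cap B_1|\to0$ as $t\to\infty$. The local maximum principle gives
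\[
\tfrac14\sup_{B_1}w=\sup_{B_{1/2}}w\leq C\,|\{w>0\}\cap B_1|\,\sup_{B_1}w.
\]
So $w=0$ for large $t$, that is, $D^2u\geq-tI$. A supporting plane of $P$ gives $A\cdot D^2u\leq C$ in the sense of distributions, for a constant matrix $A>0$. These two bounds imply that $D^2u$ is bounded.
\end{proof}

\end{document}
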